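# Distribution of transient amplification in balanced neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Rajan–Abbott model of a balanced network, the squared norm of the response to a perturbation stays random at large size. Its mean and variance at fixed times were calculated by Tarnowski [arXiv:2011.08215] for linear dynamics and Gaussian weights. We prove a limit law for the whole trajectory. It holds for nonlinear dynamics, for any weight distribution with finite moments, and for exact or imperfect balance. For linear dynamics with exact balance the law is a shifted chi-square. The fraction of amplified perturbations is then positive at every nonzero strength of the mean weights, and the threshold found for the average trajectory sets its exponential rate. Any imperfection of the balance replaces the exponential tail by a tail of the form $\exp(-c\ln^4 q)$, whose constant we determine. For Gaussian weights and exact balance we also obtain the law of the linear gain due to the mean weights uniformly over all times, however long compared with the network size.

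## I. Introduction

A stable system with non-normal couplings can amplify a perturbation before damping it [1]. In neural circuits the separation into excitatory and inhibitory cells provides such couplings [2], and the transients may carry information [3]. The usual observable is the squared norm of the response. Its mean is known for centered random couplings [4,5] and for couplings with a deterministic part [6].

Tarnowski [8] found that the mean does not describe individual trajectories in the balanced model of Rajan and Abbott [7], because the variance survives at large size. He located a transition in the peak of the mean and observed an exponential tail numerically. The full distribution was left open. The calculation treats the constrained random matrix as an unconstrained one, and it stops being valid at a crossover time after which the rightmost eigenvalues dominate [8,9].

Macroscopic randomness also appears in the nonlinear model [10,11]. The closest work is that of Hayakawa and Fukai [12]. They obtained stochastic mean-field equations by clamping the population activity and postulating Gaussian inputs, and they noted that a proof was lacking. The difficulty is that the population activity depends on the very disorder that drives it. In a related setting, Sherf et al. [13] point out that describing such a random feedback requires joint statistics across different prescribed histories. Rigorous limits are available when the limit is deterministic (see [14]), and for balanced Hawkes networks driven by spiking noise [15].

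In this work we control all prescribed histories simultaneously. This proves the theory of Ref. [12] on finite time intervals, for random initial conditions and general weights. We then solve the linear case, and use a separate argument to remove the restriction on time.

### A. Setting

We consider the rate network [16]

$$\dot{\mathbf x}=-\mu\mathbf x+X\phi(\mathbf x),\qquad \mathbf x(0)=a\boldsymbol\gamma, \tag{1}$$

where $\mu,a>0$ and $\boldsymbol\gamma$ is a standard Gaussian vector in $\mathbb R^N$, independent of $X$. The function $\phi$ acts componentwise. It is smooth, $\phi(0)=0$, and each of its derivatives is bounded. The observable is

$$Q_N(t)=\|\mathbf x(t)\|^2/\|\mathbf x(0)\|^2 .$$

We call $\phi(x)=x$ the linear model. There $Q_N$ is the squared norm of the response to a uniformly distributed unit vector, as in Ref. [8].

For vectors we write $\bar{\mathbf h}=N^{-1}\sum_i h_i$ and $|\mathbf h|^2=N^{-1}\sum_i h_i^2$. For a scalar path we write $[z]_t=\max_{s\le t}|z(s)|$.

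### B. Rajan–Abbott model

Let $\mathbf 1=(1,\dots,1)^T$ and $\mathbf u=\mathbf 1/\sqrt N$. The coupling matrix is

$$X=\mathbf u\mathbf m^T+G\,\Pi_\kappa,\qquad \Pi_\kappa=1-(1-\kappa)\mathbf u\mathbf u^T,\qquad 0\le\kappa\le1 . \tag{2}$$

The deterministic mean weights satisfy $\sum_jm_j=0$, $|m_j|\le m_*$ and $|\mathbf m|^2\to F$. The variables $\sqrt N G_{ij}$ are independent copies of a fixed real variable with mean zero, variance one and finite moments of all orders. This includes diluted connections. It also includes bounded weights, which obey Dale's principle strictly when the $|m_j|$ are large enough.

For $\kappa=0$ each row of $X$ sums to zero, which we call exact balance. For $\kappa>0$ the rows are balanced only on average. Reference [8] concerns the linear model with Gaussian $G$ and $\kappa=0$.

### C. The role of the population activity

As in Refs. [10–12], we split $\mathbf x=z\mathbf 1+\mathbf w$, where

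$$\dot{\mathbf w}=-\mu\mathbf w+G\Pi_\kappa\phi(z\mathbf 1+\mathbf w),\qquad \mathbf w(0)=a\boldsymbol\gamma, \tag{3}$$

$$\dot z=-\mu z+N^{-1/2}\mathbf m^T\phi(z\mathbf 1+\mathbf w),\qquad z(0)=0. \tag{4}$$

The sum in (4) has the scaling of the central limit theorem, so $z$ remains random.

To describe the limit, let $\mathcal H$ be the space of real square-integrable functions of independent standard normal variables $\nu_0,\nu_1,\dots$. It represents a randomly chosen neuron. We denote its norm by $|h|$ and the expectation by $\bar h$, and we put $\Pi_\kappa h=h-(1-\kappa)\bar h$. Choose an orthonormal basis $e_1,e_2,\dots$ of $\mathcal H$ and define an isometry by $\mathcal Ge_k=\nu_k$.

For a prescribed continuous path $z$, the equation

$$\dot w_z=-\mu w_z+\mathcal G\Pi_\kappa h_z,\qquad h_z=\phi(z+w_z),\qquad w_z(0)=a\nu_0 \tag{5}$$

has a Lipschitz right-hand side in $\mathcal H$, and hence a unique solution. Finally, let $\mathcal W(h)$, $h\in\mathcal H$, be a centered Gaussian family on a separate probability space. It is linear in $h$ and has variance $|h-\bar h|^2$.

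## II. Results

*Law of the trajectory.* Fix $T<\infty$. The Gaussian field $\eta_z(t)=\sqrt F\,\mathcal W(h_z(t))$ can be defined simultaneously for all Lipschitz paths $z$ (Sec. IV A). Almost surely the equation

$$\dot z(t)=-\mu z(t)+\eta_z(t),\qquad z(0)=0 \tag{6}$$

has exactly one Lipschitz solution on $[0,T]$. As $N\to\infty$,

$$\big(\bar{\mathbf x},\,Q_N\big)\ \longrightarrow\ (z,\,Q),\qquad Q=\frac{z^2+|w_z|^2}{a^2}, \tag{7}$$

in distribution with respect to the uniform norm on $[0,T]$.

For $\kappa=0$ the law conditional on $G$ has the same limit, in probability. A single typical network therefore displays the whole distribution as the perturbation is varied.

The limit depends on the weights only through $F$ and $\kappa$. It is random whenever $F>0$ and $\phi$ is not constant, because $\dot z(0)$ is then a nondegenerate Gaussian variable. For $\kappa=0$ and $\kappa=1$, Eqs. (5) and (6) give a precise meaning to the equations of Ref. [12].

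*Linear model.* Let $g$ and $\tilde g$ be independent copies of the random entire function

$$g(t)=\sum_{k\ge1}\xi_k\frac{t^k}{k!},\qquad \mathbb E\,g(t)g(s)=I_0(2\sqrt{ts})-1,$$

where the $\xi_k$ are independent standard normal variables and $I_0$ is the modified Bessel function. Let $\zeta$ solve

$$\zeta(t)=\sqrt F g(t)+\kappa\sqrt F\int_0^t\tilde g(t-s)\zeta(s)\,ds. \tag{8}$$

Then the limit in (7) is given by

$$e^{2\mu t}Q(t)=I_0(2t)+\zeta(t)^2+\kappa^2\!\int_0^t\!\!\int_0^t I_0\big(2\sqrt{(t-s)(t-s')}\big)\zeta(s)\zeta(s')\,ds\,ds'. \tag{9}$$

With exact balance this becomes

$$Q(t)=e^{-2\mu t}\left[I_0(2t)+F\,g(t)^2\right]. \tag{10}$$

Put $q_0=e^{-2\mu t}I_0(2t)$ and $\sigma^2=Fe^{-2\mu t}(I_0(2t)-1)$. For $F,t>0$ the density of $Q(t)$ is

$$\frac{\exp[-(q-q_0)/2\sigma^2]}{\sqrt{2\pi\sigma^2(q-q_0)}},\qquad q>q_0. \tag{11}$$

Its mean is $q_0+\sigma^2$, and its cumulant of order $n\ge2$ is $2^{n-1}(n-1)!\,\sigma^{2n}$. For Gaussian weights all cumulants of $Q_N(t)$ converge to these values. The first two are the formulas of Ref. [8]. Equation (11) also explains the numerical observations made there: the tail is exponential, and the mode stays at the value $q_0$ that the norm takes without mean weights.

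*Imperfect balance.* The exponential tail requires exact balance. In the linear model with any $\kappa,F,t>0$,

$$\lim_{q\to\infty}\frac{\ln\mathbb P(Q(t)>q)}{\ln^4q}=-\frac1{32\,\kappa^2F\,t^4}. \tag{12}$$

This tail is heavier than every stretched exponential.

*Fraction of amplified perturbations.* Consider the linear model with $\kappa=0$ and $\mu\ge1$. Then

$$\mathbb P\Big(\max_{t\le T}Q_N(t)>1\Big)\to p(F)=\mathbb P\big(F[Z]_T^2>1\big),\qquad Z(t)=\frac{g(t)}{\sqrt{e^{2\mu t}-I_0(2t)}}. \tag{13}$$

The function $p$ is continuous and strictly increasing, and $0<p(F)<1$ for all $F>0$. The mean of $Q$ exceeds one at some time only when $F$ exceeds

$$F_c=\min_{0<t\le T}\frac{e^{2\mu t}-I_0(2t)}{I_0(2t)-1}.$$

For $\mu=1$ and large enough $T$ this is the threshold $F_c\approx3.88$ of Ref. [8]. For individual trajectories it appears as a rate:

$$p(F)\ge\operatorname{erfc}\sqrt{\frac{F_c}{2F}},\qquad \lim_{F\to0}F\ln p(F)=-\frac{F_c}2. \tag{14}$$

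In particular, more than 31% of perturbations are already amplified at $F=F_c$.

*Arbitrary times.* Consider the linear model with Gaussian weights and $\kappa=0$. Let $Q_N^0$ be the squared norm for the same $G$ and $\boldsymbol\gamma$, but with $\mathbf m=0$. For every sequence of times $t_N\to t\in[0,\infty]$,

$$\frac{Q_N(t_N)}{Q_N^0(t_N)}\ \longrightarrow\ 1+F\left(1-\frac1{I_0(2t)}\right)\xi^2 \tag{15}$$

in distribution. Here $\xi$ is standard normal and $1/I_0(\infty)=0$. There is no condition on the growth of $t_N$, so the approximation is uniform on the whole time axis.

## III. Discussion

With exact balance, all the limiting variability of the linear response sits in one Gaussian population mode. Each trajectory has its own threshold $[Z]_T^{-2}$ for amplification, and these thresholds fill the positive axis. The transition at $F_c$ is thus a property of the averaged curve, and it is not the onset of amplification.

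The chi-square gain is not confined to the transient. By (15) it tends to $1+F\xi^2$ and keeps this law through and beyond the crossover to the rightmost eigenvalues. Since the time may grow with $N$, this does not follow from a mean-field limit.

With imperfect balance the population mode feeds back on the other modes. The Laplace transform of (8) has the denominator $1-\kappa\sqrt F\sum_k\tilde\xi_k\lambda^{-k-1}$, where $\tilde\xi_k$ are the coefficients of $\tilde g$. Tao [17] showed that the zeros of such a Gaussian series describe the outlying eigenvalues. The tail (12) corresponds to a rare large zero.

The scope of the results is as follows. The nonlinear limit is proved on fixed time intervals, with a common weight variance for all cells. The tails refer to the limit law, with $N\to\infty$ taken first. Equation (15) concerns the joint randomness of the network and the perturbation, and we have proved it only for Gaussian weights.

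## IV. Methods

### A. Prescribed population activity

For a prescribed path $z$, let $\mathbf w_z$ solve (3) and put $\mathbf h_z=\phi(z\mathbf 1+\mathbf w_z)$. We work on the event $\|G\|\le3$, $|\boldsymbol\gamma|\le2$, whose probability tends to one [18]. Constants $C$ may depend on $T,\mu,a,\phi,m_*$, but not on $N$ or on the integer $L\ge1$ introduced below. Constants $C_L$ may also depend on $L$.

Gronwall's inequality gives, both in $\mathcal H$ and in $\mathbb R^N$,

$$\begin{aligned}|w_z(t)|+|\dot w_z(t)|+|h_z(t)|&\le C(1+[z]_t),\\ |w_z(t)-w_{z'}(t)|+|h_z(t)-h_{z'}(t)|&\le C[z-z']_t .\end{aligned} \tag{16}$$

Let $\mathcal K_L$ be the set of Lipschitz paths with $z(0)=0$ and $|\dot z(t)|\le Le^{Lt}$. These sets are compact and increasing, and they exhaust the Lipschitz paths starting at zero.

For $z\in\mathcal K_L$ the path $\hat z=e^{-Lt}z$ is bounded by one and is $2L$-Lipschitz. By (16), the vectors $\hat h_z(t)=e^{-Lt}h_z(t)$ obey

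$$|\hat h_z(t)|\le C,\qquad |\hat h_z(t)-\hat h_{z'}(t')|\le C\big([\hat z-\hat z']_T+L|t-t'|\big).$$

Approximating $\hat z$ by polygons on a grid shows that these vectors can be covered by $\mathcal N(\epsilon)\le e^{CL/\epsilon}$ balls of radius $\epsilon$.

We use Dudley's bound [19]. Suppose a process satisfies $\mathbb E e^{\lambda(U_i-U_j)}\le e^{C\lambda^2d(i,j)^2}$ for all real $\lambda$. Then it has a version for which

$$\mathbb E\sup_{d(i,j)\le\delta}|U_i-U_j|\le C\int_0^\delta\sqrt{\ln\mathcal N(\epsilon)}\,d\epsilon .$$

In our case the right side is at most $C\sqrt{L\delta}$. Hence $\eta$ has a version that is continuous on every $\mathcal K_L\times[0,T]$, and this is the version used in (6). Adding the zero vector to the index set gives

$$\mathbb E\max_{z\in\mathcal K_L,\ t\le T}e^{-Lt}|\eta_z(t)|\le C\sqrt L. \tag{17}$$

The bound grows more slowly than $L$, which will keep the solution inside $\mathcal K_L$.

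### B. Randomness in the coupling matrix

Relabeling the neurons preserves the law of $(G,\boldsymbol\gamma)$, the matrix $\Pi_\kappa$ and our observables. We may therefore replace $m_j$ by $m_{\pi(j)}$, where $\pi$ is an independent uniform permutation. Define

$$\mathcal W_N(\mathbf h)=N^{-1/2}\sum_jm_{\pi(j)}h_j,\qquad \eta^N_z(t)=\mathcal W_N(\mathbf h_z(t)).$$

The entire family $\mathbf h_z(t)$ is independent of $\pi$. We show that, for each $L$,

$$\eta^N\to\eta\quad\text{in distribution in }C(\mathcal K_L\times[0,T]). \tag{18}$$

*Tightness.* The variables $m_{\pi(j)}$ are negatively associated [20]. For coefficients $c_j$ of one sign this gives $\mathbb E\prod_je^{c_jm_{\pi(j)}}\le\prod_j\mathbb Ee^{c_jm_{\pi(j)}}$. Each factor is at most $e^{c_j^2m_*^2/2}$ by Hoeffding's lemma. Splitting $\mathbf h$ into positive and negative parts and applying the Cauchy–Schwarz inequality, we get

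$$\mathbb E_\pi e^{\lambda\mathcal W_N(\mathbf h)}\le e^{\lambda^2m_*^2|\mathbf h|^2}.$$

Dudley's bound therefore applies conditionally on $(G,\boldsymbol\gamma)$, uniformly in $N$. This proves tightness.

*Covariances.* We use the master theorem for tensor programs [21] in the following special case. Start from independent standard Gaussian vectors, independent of $G$. Generate finitely many new vectors by multiplication by $G$, and by componentwise smooth functions whose derivatives of all orders are polynomially bounded. These functions may also depend on component averages of earlier vectors. Then the component average of each generated vector converges almost surely.

The limit is computed by replacing the products $G\mathbf f$ with jointly Gaussian centered variables, independent of the initial variables. The variables replacing $G\mathbf f$ and $G\mathbf f'$ have covariance $\overline{ff'}$. The theorem holds for all the weight distributions allowed in (2), and its rule is precisely the replacement of $G$ by $\mathcal G$.

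Apply it to the Euler discretizations of (3) for finitely many paths $z_j\in\mathcal K_L$. Compactly supported and quadratic test functions show that the joint empirical distribution of the components converges in the quadratic Wasserstein distance. The limit is the law given by the Euler discretizations of (5).

The Euler error in the norm $|\cdot|$ is at most $C_L$ times the step, in both spaces and uniformly in $N$. The same convergence therefore holds, in probability, for the vectors $\mathbf w_{z_j}(t_j)$ and $\mathbf h_{z_j}(t_j)$. By the equicontinuity in (16), we also have

$$\overline{\mathbf w_z(t)}\to0,\qquad |\mathbf w_z(t)|^2\to|w_z(t)|^2 \tag{19}$$

in probability, uniformly on $\mathcal K_L\times[0,T]$.

*Gaussianity.* Let $\mathbf h$ be a fixed linear combination of the $\mathbf h_{z_j}(t_j)$, and let $h$ be its counterpart in $\mathcal H$. Wasserstein convergence implies $\max_i|h_i|/\sqrt N\to0$. It also shows that the conditional variance of $\mathcal W_N(\mathbf h)$ converges:

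$$s_N^2=\frac N{N-1}|\mathbf m|^2|\mathbf h-\bar{\mathbf h}\mathbf 1|^2\ \to\ F|h-\bar h|^2 .$$

If this limit is zero, then $\mathcal W_N(\mathbf h)\to0$ in probability. Otherwise we use Bolthausen's bound for permutation sums [22]. The Kolmogorov distance of $\mathcal W_N(\mathbf h)/s_N$ from the standard normal law is at most

$$\frac{C}{Ns_N^3}\sum_{i,j}\left|\frac{m_j(h_i-\bar{\mathbf h})}{\sqrt N}\right|^3\le\frac{C|\mathbf h|^2\max_i|h_i|}{s_N^3\sqrt N}\to0 .$$

Thus the finite-dimensional distributions converge, and (18) follows.

### C. Uniqueness and passage to the limit

Continuity of $\eta$ is not enough for uniqueness in (6). We show that there are almost surely finite random constants $\Lambda_L$ such that

$$|\eta_z(t)-\eta_{z'}(t)|\le\Lambda_L[z-z']_t\qquad\text{for all }z,z'\in\mathcal K_L,\ t\le T. \tag{20}$$

Let $\Delta$ denote the difference between the quantities belonging to $z$ and $z'$. Then $\Delta h=\psi\,(\Delta z+\Delta w)$, where

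$$\psi(t)=\int_0^1\phi'\big(\theta(z+w_z)+(1-\theta)(z'+w_{z'})\big)\,d\theta$$

is pointwise bounded. Duhamel's formula gives $\Delta w(t)=\int_0^tr(t,s)\Delta z(s)\,ds$, with

$$\partial_tr=-\mu r+\mathcal G\Pi_\kappa(\psi(t)r),\qquad r(s,s)=\mathcal G\Pi_\kappa\psi(s).$$

Both $w_z$ and $r$ lie in the closed linear span of the $\nu_k$. On this Gaussian space the $L^4$ norm is $3^{1/4}$ times the $L^2$ norm. Since $\phi''$ is bounded, (16) shows that $\psi$ is a Lipschitz function of $(z,z',t)$ with values in $L^4$. The function $r$ is bounded in $L^2$, and hence in $L^4$.

Hölder's inequality gives $|(\psi_1-\psi_2)r|\le\|\psi_1-\psi_2\|_{L^4}\|r\|_{L^4}$. Together with Gronwall's inequality, it shows that $r(t,s)$ is Lipschitz in $(z,z',t,s)$ with values in $\mathcal H$. The same then holds for $\psi(t)r(t,s)$.

The parameter set is compact and has covering numbers at most $e^{C_L/\epsilon}$. By Dudley's bound, $\mathcal W(\psi)$ and $\mathcal W(\psi r)$ have continuous, hence bounded, versions. For fixed $z,z',t$, linearity and approximation by Riemann sums give, almost surely,

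$$\mathcal W(\Delta h(t))=\mathcal W(\psi(t))\Delta z(t)+\int_0^t\mathcal W\big(\psi(t)r(t,s)\big)\Delta z(s)\,ds.$$

Both sides are continuous, so the identity holds for all parameters at once. This proves (20), and Gronwall's inequality gives uniqueness in (6).

For existence, take $L>\mu$ and let $\mathcal A_L$ be the event that the maximum in (17) is less than $L-\mu$. Its probability is at least $1-C\sqrt L/(L-\mu)$, which tends to one as $L\to\infty$. On $\mathcal A_L$ the map

$$z\mapsto\int_0^{\,\cdot}\big(-\mu z(s)+\eta_z(s)\big)ds$$

sends $\mathcal K_L$ into itself. By (20), one of its iterates is a contraction. Hence (6) has a solution almost surely.

By Skorokhod's representation we may assume that (18) and (19) hold almost surely for a given $L$. On $\mathcal A_L$ the map built from $\eta^N$ then also preserves $\mathcal K_L$ for large $N$. The field $\eta^N$ satisfies (20) with an $N$-dependent constant, so this map has a fixed point $z_N\in\mathcal K_L$. That fixed point is the solution of (3) and (4).

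By compactness and uniform convergence of $\eta^N$, every subsequence of $z_N$ has a further subsequence converging to a solution of (6). Uniqueness gives $z_N\to z$. Now (19) and $|\mathbf x(0)|^2\to a^2$ yield (7) on $\mathcal A_L$. Letting $L\to\infty$ completes the proof.

### D. Randomness in initial conditions

Let $\kappa=0$, and run the same network from two independent initial conditions. We mark the second copy by a prime. The preceding proof applies to the pair after one adds a variable $\nu_0'$ to the construction of $\mathcal H$.

For any two prescribed paths, the limiting Euler sequences $(w_k)$ and $(w'_k)$ are independent. Indeed, suppose they are independent up to step $k$. Then the centered variables $\Pi_0h_i$ and $\Pi_0h_j'$ are orthogonal for $i,j\le k$. The jointly Gaussian families $(\nu_0,\mathcal G\Pi_0h_i)_{i\le k}$ and $(\nu_0',\mathcal G\Pi_0h'_j)_{j\le k}$ are therefore independent, which proves the next step.

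Letting the step tend to zero shows that the fields $\eta$ and $\eta'$ are uncorrelated, and hence independent. For a bounded continuous functional $f$ of $(\bar{\mathbf x},Q_N)$, the covariance between the two copies thus tends to zero. This covariance equals the variance of $\mathbb E[f\,|\,G]$, which proves the conditional version of (7).

### E. Solution of the linear model

We may set $a=1$. Put $\zeta=e^{\mu t}z$. Since $\bar w_z=0$, we have $\Pi_\kappa h_z=w_z+\kappa z$, and (5) gives

$$e^{\mu t}w_z(t)=e^{t\mathcal G}\nu_0+\kappa\int_0^t\zeta(s)\,e^{(t-s)\mathcal G}\mathcal G1\,ds. \tag{21}$$

The elements $\nu_0$ and $1$ are orthonormal, and both are orthogonal to the range of the isometry $\mathcal G$. Hence the elements $\mathcal G^k\nu_0$ and $\mathcal G^k1$, $k\ge0$, form an orthonormal family. Taking the squared norm of (21) and using $\sum_k(ts)^k/k!^2=I_0(2\sqrt{ts})$ gives (9).

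The variables $\xi_k=\mathcal W(\mathcal G^{k-1}\nu_0)$ and $\tilde\xi_k=\mathcal W(\mathcal G^k1)$, $k\ge1$, are independent and standard normal. Applying $\mathcal W$ to (21), we find

$$e^{\mu t}\eta_z(t)=\sqrt F\Big[g'(t)+\kappa\int_0^t\tilde g'(t-s)\zeta(s)\,ds\Big].$$

This expression is continuous in $(z,t)$, so it is the version used in (6). Integration gives (8), and (10) and (11) follow.

For the upper bound in (12), put $c=\kappa\sqrt F$, fix $0<\epsilon<1$, and let $\lambda=(1-\epsilon)\ln q/(2t)$. Suppose that

$$\sum_{k\ge1}|\tilde\xi_k|\lambda^{1-k}\le(1-\epsilon)\lambda^2/c. \tag{22}$$

Then $c\int_0^\infty e^{-\lambda s}|\tilde g(s)|\,ds\le1-\epsilon$, and (8) implies $[\zeta]_t\le e^{\lambda t}\sqrt F\,[g]_t/\epsilon$. By (9), $Q(t)\le C(1+[\zeta]_t^2)$. So for large $q$ the event $Q(t)>q$ requires $[g]_t^2$ to exceed a constant times $q^\epsilon$. This has probability exponentially small in $q^\epsilon$.

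The left side of (22) has bounded mean, and its Lipschitz constant as a function of $(\tilde\xi_k)$ is $(1-\lambda^{-2})^{-1/2}$. By Gaussian concentration, (22) fails with probability at most

$$\exp\big[-(1+o(1))(1-\epsilon)^2\lambda^4/2c^2\big].$$

For the lower bound, let $\lambda=(1+\epsilon)\ln q/(2t)$ and impose

$$\xi_1\ge1+e^t,\qquad \tilde\xi_1\ge\lambda^2/c+e^t,\qquad |\xi_k|,|\tilde\xi_k|\le k\quad(k\ge2).$$

This event has probability $\exp[-(1+o(1))\lambda^4/2c^2]$. On it, $g(s)\ge s$ and $c\tilde g(s)\ge\lambda^2s$ for $s\le t$. Iterating (8) gives $\zeta(t)\ge\sqrt F\sinh(\lambda t)/\lambda$, so $Q(t)>q$ for large $q$. Letting $\epsilon\to0$ in both bounds proves (12).

### F. Probability of amplification

With $Z(0)=0$, the process $Z$ is continuous, centered and Gaussian, and its maximal variance is $1/F_c$. By (10), $Q(t)>1$ exactly when $FZ(t)^2>1$. Evaluating $Z$ at the time of maximal variance gives the inequality in (14). The concentration bound $\mathbb P([Z]_T>\mathbb E[Z]_T+y)\le e^{-F_cy^2/2}$ gives the matching rate.

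The support of a centered Gaussian measure is a linear space, so $[Z]_T$ has support $[0,\infty)$. It also has no atoms. Given $\xi_2,\xi_3,\dots$, it is almost surely a positive convex function of $\xi_1$. At each point this function has a supporting line of nonzero slope, obtained from a maximizing time $t>0$. It therefore takes each value at most twice. The stated properties of $p$ follow.

The convergence in (13) needs care because $Q_N(0)=1$. We have

$$\tfrac12\tfrac d{dt}|\mathbf x|^2=-\mu|\mathbf x|^2+N^{-1}\mathbf x^TG\Pi_0\mathbf x+\bar{\mathbf x}\,\eta^N_{z_N}.$$

When $z_N\in\mathcal K_L$, both $|\eta^N_{z_N}|\le C_L$ and $|\mathbf x(t)-\mathbf x(0)|\le C_Lt$ hold. At $t=0$, the quantities $\bar{\mathbf x}$ and $N^{-1}\mathbf x^TG\Pi_0\mathbf x$ tend to zero by Sec. IV B. The right side is thus at most $-\mu a^2+C_Lt+o(1)$, and there is no amplification on some interval $[0,\tau_L]$.

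On $[\tau_L,T]$, Eq. (7) and the absence of atoms bound the upper limit of the probability by $p(F)$. We then let $L\to\infty$. The lower limit is at least $p(F)$, because the event in (13) is open.

### G. Arbitrary times

Let $G$ be Gaussian, $\kappa=0$ and $\phi(x)=x$. On the space $\mathbf u^\perp$, the matrix $B=\Pi_0G\Pi_0$ and the vector $\mathbf b=\Pi_0G^T\mathbf u$ have independent normal entries of variance $1/N$.

Write $\boldsymbol\gamma/\|\boldsymbol\gamma\|=\alpha\mathbf u+\beta\mathbf v$, where $\beta\ge0$ and $\mathbf v$ is a uniform unit vector in $\mathbf u^\perp$. Then $\alpha\to0$ and $\beta\to1$ in probability. Since $X\mathbf u=0$, the dynamics is triangular, and exactly

$$e^{2\mu t}Q_N(t)=\beta^2\|e^{tB}\mathbf v\|^2+\big[\alpha+\beta(\mathbf m+\mathbf b)^T\Phi_t\mathbf v\big]^2,\qquad \Phi_t=\int_0^te^{sB}ds. \tag{23}$$

For $t>0$, orthogonal invariance shows that the direction $\mathbf n$ of $\Phi_t\mathbf v$ is uniform and independent of $\mathbf b$. So $(\mathbf m+\mathbf b)^T\mathbf n$ has a law independent of $t$, has bounded moments, and converges in distribution to $\sqrt F\xi$.

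The exponential moments of $\|B\|$ are bounded in $N$. Hence (23) bounds all moments of $Q_N(t)$ at fixed $t$, which proves the convergence of cumulants.

To prove (15) it suffices to show that, in probability,

$$\sup_{t\ge0}\left|\frac{\|\Phi_t\mathbf v\|}{\|e^{tB}\mathbf v\|}-\sqrt{1-\frac1{I_0(2t)}}\right|\to0, \tag{24}$$

and that $\inf_t\|e^{tB}\mathbf v\|\ge1/2$ with probability tending to one. Indeed, dividing (23) by $\|e^{tB}\mathbf v\|^2$ then gives the limit in (15), and it gives the limit one when $\mathbf m=0$.

We put $K=\lceil N^{1/5}\rceil$ and treat two ranges of time. All estimates below hold with probability tending to one.

*Times $t\le K/20$.* Let $\mathbf v_1=\mathbf v,\mathbf v_2,\dots,\mathbf v_K$ be the Gram–Schmidt basis of $\mathbf v,B\mathbf v,\dots,B^{K-1}\mathbf v$. The vector $\mathbf v_k$ is determined by $\mathbf v,B\mathbf v_1,\dots,B\mathbf v_{k-1}$ and is orthogonal to its predecessors. By the standard Gaussian conditioning argument, the vectors $B\mathbf v_k$ are independent of each other and of $\mathbf v$, with independent normal entries of variance $1/N$.

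Consider the Gram matrix of $\mathbf v,B\mathbf v_1,\dots,B\mathbf v_K$. Its expected squared Frobenius distance from the identity is $O(K^2/N)$. It is therefore within $\epsilon=N^{-1/4}$ of the identity in operator norm.

Write a real polynomial of degree at most $K$ as $f(y)=f_0+y\tilde f(y)$. Then $\tilde f(B)\mathbf v$ lies in the span of the $\mathbf v_k$. Consequently $\|f(B)\mathbf v\|^2$ equals $f_0^2+\|\tilde f(B)\mathbf v\|^2$ up to a factor between $1-\epsilon$ and $1+\epsilon$. Since $K\epsilon\to0$, iteration gives

$$\|f(B)\mathbf v\|^2=(1+o(1))\sum_kf_k^2$$

uniformly in $f$, where the $f_k$ are its coefficients.

For $\|B\|\le3$ and $t\le K/20$, the Taylor remainders of $e^{tB}$ and $\Phi_t$ beyond degree $K$ are at most $\sum_{k>K}(3et/k)^k=o(1)$. Hence, uniformly in this range,

$$\|e^{tB}\mathbf v\|=(1+o(1))\sqrt{I_0(2t)},\qquad \|\Phi_t\mathbf v\|=(1+o(1))\sqrt{I_0(2t)-1}+o(1).$$

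*Times $t\ge K/20$.* Fix $0<\delta<1/200$. Let $P$ be the spectral projector of $B$ for the eigenvalues with $\operatorname{Re}\lambda>1-\delta$, and let $V$ be its range. We use three known facts.

1. The spectral radius tends to one [23]. The selected eigenvalues therefore satisfy $|\lambda|\le1+\delta$, and so $|\lambda-1|^2\le5\delta$.
2. The eigenvalue distribution tends to the uniform law on the unit disk [24]. Hence $\dim V\le\delta N$, and the rightmost eigenvalue has real part at least $1-\delta/2$.
3. The matrix $B$ is diagonalizable, with an eigenvector matrix of condition number at most $N^4$ [25].

We first show that $B$ is close to the identity on $V$. Take the real Schur form with blocks ordered by decreasing real part, so that $B|_V$ is its leading corner. Each complex pair has a block

$$\begin{pmatrix}\operatorname{Re}\lambda&\beta_1\\-\beta_2&\operatorname{Re}\lambda\end{pmatrix},\qquad \beta_1\beta_2=(\operatorname{Im}\lambda)^2,\qquad d=|\beta_1-\beta_2|.$$

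The Jacobian of this decomposition is proportional to the product of the $d$'s, times the product of distances between eigenvalues in different blocks [26]. It has this form for any order of the blocks.

Conditionally on the eigenvalues, the entries above the blocks are thus independent normal variables of variance $1/N$. Each $d$ has density proportional to

$$d\,\big(d^2+4(\operatorname{Im}\lambda)^2\big)^{-1/2}e^{-Nd^2/2}.$$

The middle factor is decreasing, so $\mathbb P(d>y)\le e^{-Ny^2/2}$, and all the $d$'s are below $N^{-1/4}$. Each selected block then differs from the identity by at most $\sqrt2|\lambda-1|+d\le\sqrt{10\delta}+o(1)$.

The rest of the corner is a Gaussian matrix of size at most $\delta N$ with some entries set to zero. By Jensen's inequality its expected norm is at most that of the full matrix, which is at most $2\sqrt\delta$. By concentration its norm is at most $3\sqrt\delta$. Therefore

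$$\|B|_V-1\|\le7\sqrt\delta,\qquad \|(B|_V)^{-1}-1\|\le14\sqrt\delta. \tag{25}$$

Put $\mathbf s=e^{tB}Pv$, with $v=\mathbf v$, so that $\mathbf s\in V$. Diagonalizing $B$ and using the third fact gives

$$\|e^{tB}\mathbf v-\mathbf s\|\le N^4e^{(1-\delta)t},\qquad \|\Phi_t\mathbf v-(B|_V)^{-1}\mathbf s\|\le2N^4e^{(1-\delta)t}.$$

Let $\mathbf l$ be a unit left eigenvector for the rightmost eigenvalue. Since $\mathbf v$ is uniform and independent of $B$, we have $|\mathbf l^\dagger\mathbf v|\ge1/N$. It follows that

$$\|e^{tB}\mathbf v\|\ge N^{-1}e^{(1-\delta/2)t},$$

which exceeds $1/2$ in the present range.

Relative to $\|e^{tB}\mathbf v\|$, both errors above are at most $2N^5e^{-\delta t/2}$. This tends to zero uniformly for $t\ge K/20$. By (25), the ratio in (24) is within $14\sqrt\delta+o(1)$ of one, while $1/I_0(2t)\to0$ uniformly in this range. Since $\delta$ can be arbitrarily small, (24) follows, and with it (15).
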